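# The fractional magnetic Calderón problem: uniqueness without a support condition, and optimal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covi proved that exterior measurements for the fractional magnetic Schrödinger equation determine the potentials $(A,q)$ up to gauge when $A$ is supported in $\Omega\times\Omega$. He suspected that this support condition is unnecessary. We show that it cannot simply be dropped, even with full data. We replace it by a much weaker condition: it suffices that the gauge-invariant part of $A$ vanish to infinite order at one point of each measurement set, or at infinity. No finite order of vanishing suffices. Under the original support condition we also prove logarithmic stability with the optimal exponent. In particular, this determines the optimal stability exponent for Hölder potentials in the fractional Calderón problem, and the optimal cost of Runge approximation.

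## 1. Setting and results

Let $n\ge2$ and $0<s<1$. Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set, and put $\Omega_e=\mathbb R^n\setminus\overline\Omega$. We write $\|\cdot\|_t$ for the $H^t(\mathbb R^n)$ norm, $\|\cdot\|_\infty$ for the supremum norm, and $\widetilde H$ for the closure of $C_c^\infty(\Omega)$ in $H^s$. All pairings are bilinear.

### 1.1 The equation

Let $K_0(x,y)=C_{n,s}|x-y|^{-n-2s}$ be the kernel of $(-\Delta)^s$, and let $\alpha(x,y)=\sqrt{K_0/2}\,\frac{y-x}{|y-x|}$. For a vector potential $A(x,y)$, let $A_{s\parallel}$ and $A_{a\parallel}$ be the symmetric and antisymmetric parts of its component along $x-y$. By [C1, Lemma 3.3], the operator $\mathcal L=(-\Delta)^s_A+q$ equals
$$
\mathcal L=(-\Delta)^s+V,\qquad Vu(x)=\int m(x,y)\big(u(x)-u(y)\big)\,dy+Q(x)u(x), \tag{1}
$$
where
$$
m=2\alpha\cdot A_{a\parallel},\qquad Q=q+\int|A|^2dy+(\nabla\cdot)^sA_{s\parallel}.
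$$
Two pairs are *gauge equivalent*, $(A_1,q_1)\sim(A_2,q_2)$, if $\mathcal L_1=\mathcal L_2$. This means $m_1=m_2$ and $Q_1=Q_2$.

With $p=\max(2,n/2s)$, the hypotheses of [C1] are:

- (p1) $\|A(x,\cdot)\|_{L^2}$ and $\|A(\cdot,x)\|_{L^2}$ belong to $L^{2p}(\mathbb R^n)$;
- (p2) $A_{s\parallel}\in H^{sp-s}(\mathbb R^{2n})$;
- (p3) $m\ge0$;
- (p4) $q\in L^p(\Omega)$;
- (p5) $A\in L^2(\mathbb R^{2n})$ and $\operatorname{supp}A\subset\Omega\times\Omega$.

We work directly with (1), and allow complex coefficients. Put
$$
a(x)=\|A_{a\parallel}(x,\cdot)\|_{L^2}=\Big(\int\frac{|m(x,y)|^2}{2K_0(x,y)}\,dy\Big)^{1/2}.
$$
Call $\mathcal L$ **admissible** if $m$ is symmetric, $a^2,Q\in L^{n/2s}(\mathbb R^n)+L^\infty(\mathbb R^n)$, and $0$ is not a Dirichlet eigenvalue in $\Omega$. Subject to the eigenvalue condition, this includes all pairs with $A\in L^2$ that satisfy (p1)–(p4).

By Cauchy–Schwarz,
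$$
|\langle Vu,v\rangle|\le2\|u\|_s\|av\|_0+\big\||Q|^{1/2}u\big\|_0\,\big\||Q|^{1/2}v\big\|_0. \tag{2}
$$
Multiplication by a function in $L^{n/s}+L^\infty$ is bounded from $H^s$ to $L^2$, and compact from $\widetilde H$ to $L^2$. Thus $\mathcal L:H^s\to H^{-s}$ is bounded and symmetric. By the Fredholm alternative, $\mathcal L:\widetilde H\to\widetilde H^*$ is invertible.

The inverse defines a symmetric operator $G:H^{-s}\to\widetilde H$, and $GF$ depends only on $F|_\Omega$. The solution with exterior value $f\in H^s$ and the Dirichlet-to-Neumann (DN) map are
$$
u_f=f-G\mathcal Lf,\qquad \Lambda[f,g]=\langle\mathcal Lu_f,g\rangle=\langle\mathcal Lf,g\rangle-\langle G\mathcal Lf,\mathcal Lg\rangle. \tag{3}
$$
For two operators, symmetry gives Alessandrini's identity
$$
(\Lambda_1-\Lambda_2)[f,g]=\langle(\mathcal L_1-\mathcal L_2)u^1_f,u^2_g\rangle. \tag{4}
$$
Throughout, $W,W_1,W_2$ are nonempty open subsets of $\Omega_e$.

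### 1.2 Previously known results

**Uniqueness.** Ghosh, Salo and Uhlmann [GSU] treated the case $A=0$. Covi [C1, Theorem 1.1] proved that, under (p1)–(p5), the DN map on $C_c^\infty(W_1)\times C_c^\infty(W_2)$ determines $(A,q)$ up to gauge. The extensions to higher order [CMR] and to equations with drift [LWFR] retain the support condition.

In [C2], Covi treats nonlocal perturbations of finite propagation. He also treats $L^2$-bounded perturbations under an implicit decay condition, expressed through the constants of a logarithmic stability estimate. These results require distant or unbounded measurement sets, and recover the perturbation on $\Omega\times\Omega$.

For conductivity kernels $\sqrt{\gamma(x)\gamma(y)}K_0$, no support condition is needed when $W_1\cap W_2\neq\emptyset$. The known counterexamples in that class use disjoint measurement sets; see [CRZ].

**Stability.** For $A=0$, smooth $\Omega$ and possibly singular potentials, Rüland and Salo [RS1] obtained a modulus of continuity $|\log\varepsilon|^{-\sigma}$. They also proved Runge approximation to accuracy $\delta$ at cost $\exp(C\delta^{-\nu})$. The exponents $\sigma,\nu>0$ are unspecified.

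For $C^r$ potentials in a ball, $r\in\mathbb N$, the examples of [RS2] exclude $L^\infty$ stability exponents larger than $r(2n+3)/n$. Instability in general geometries is proved in [BCR]. To my knowledge, the optimal exponents were not known, even for $A=0$.

### 1.3 New results

Let $d\mu=(1+|x|^2)^{-n}dx$. Given two admissible operators, write $a=a_1+a_2$. We replace (p5) by the following condition, with the convention $0^{-\delta}=\infty$.

> **(F)** For some $d>0$, the sets $E_j=\{x\in W_j:\operatorname{dist}(x,\Omega)\ge d\}$ satisfy
> $$\iint_{E_1\times E_2}\big(a(x)+a(y)\big)^{-\delta}\,d\mu(x)\,d\mu(y)=\infty\qquad\text{for every }\delta>0.$$

Condition (F) holds if each $W_j$ has at least one of the following properties.

- The function $a$ vanishes on a subset of $W_j$ of positive measure. This covers (p5).
- At some point $x_j\in W_j$, we have $a(x)=O(|x-x_j|^\ell)$ for every $\ell$.
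- Outside a ball, $W_j$ contains an open cone on which $a(x)=O(|x|^{-\ell})$ for every $\ell$.

Indeed, in each case $a\le C_\ell h^\ell$ on a subset of $E_j$ of $\mu$-measure at least $ch^n$, for all small $h$.

**Theorem 1 (uniqueness).** *Let $\mathcal L_1,\mathcal L_2$ be admissible and satisfy (F). Put $U_j=\Omega\cup W_j$. Then $\Lambda_1=\Lambda_2$ on $C_c^\infty(W_1)\times C_c^\infty(W_2)$ if and only if*
$$
\langle\mathcal L_1u,v\rangle=\langle\mathcal L_2u,v\rangle\qquad\text{for all }u\in C_c^\infty(U_1),\ v\in C_c^\infty(U_2). \tag{5}
$$
*When this holds, $m_1=m_2$ a.e. on $U_1\times U_2$. Moreover $(A_1,q_1)\sim(A_2,q_2)$ in each of the following cases:*

*(a) $m_1=m_2$ outside $\Omega\times\Omega$ and $Q_1=Q_2$ outside $\Omega$;*

*(b) $W_1=W_2=\Omega_e$ and $|\partial\Omega|=0$.*

Case (a) contains [C1, Theorem 1.1]. In case (b), infinite-order vanishing at a single exterior point suffices to determine $A_{a\parallel}$ on all of $\mathbb R^{2n}$ and $Q$ on all of $\mathbb R^n$.

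**Theorem 2 (sharpness).** *Let $S\subset\Omega_e$ be finite and let $\ell\ge1$ be an integer. There are real pairs $(A_j,q_j)$, $j=1,2$, with $A_j\in L^2$, satisfying (p1)–(p4) and the eigenvalue condition, such that:*

1. *$A_1=A_2$ outside $\Omega\times\Omega$;*
2. *$\|A_j(x,\cdot)\|_{L^2}$ is $O(|x-x_0|^{2\ell})$ at each $x_0\in S$, and $O(|x|^{-2\ell})$ at infinity;*
3. *$\Lambda_1=\Lambda_2$ on $H^s\times H^s$, but $(A_1,q_1)\not\sim(A_2,q_2)$.*

So the theorem of [C1] is false without (p5). Choosing a point of $S$ in each $W_j$ also shows that "every $\delta>0$" in (F) cannot be weakened to "every $\delta\ge\delta_0$", for any $\delta_0>0$.

For the quantitative results, let $\mathcal K(M)$ be the class of admissible operators with $m=0$ outside $\Omega\times\Omega$, $Q=0$ outside $\Omega$, and
$$\|a\|_\infty,\ \|Q\|_\infty,\ \|G\|_{H^{-s}\to H^s}\le M.$$
Write $Pf=u_f-f\in\widetilde H$. The spaces $C^r(\overline\Omega)$ and $C^r(\overline\Omega\times\overline\Omega)$ consist of restrictions of $C^r$ (Hölder) functions on the whole space, with the quotient norm. The constants in the next two theorems depend only on $n,s,\Omega,M,r$ and the measurement sets.

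**Theorem 3 (Runge approximation).** *Let $\Omega$ be Lipschitz and $\mathcal L\in\mathcal K(M)$. For every $u\in\widetilde H$ and $L\ge1$ there is $f\in C_c^\infty(W)$ with*
$$
\|Pf-u\|_0\le CL^{-s}\|u\|_s,\qquad\|Pf\|_s\le C\|u\|_s,\qquad\|f\|_s\le e^{CL}\|u\|_s.
$$

Thus accuracy $\delta$ costs at most $\exp(C\delta^{-1/s})$.

**Theorem 4 (stability).** *Let $\Omega$ be Lipschitz and $\mathcal L_1,\mathcal L_2\in\mathcal K(M)$. Suppose that*
$$
\varepsilon:=\sup\big\{|(\Lambda_1-\Lambda_2)[f_1,f_2]|:\ f_j\in C_c^\infty(W_j),\ \|f_j\|_s\le1\big\}
$$
*lies in $(0,1/2)$.*

*(i) We have $\|\mathcal L_1-\mathcal L_2\|_{\widetilde H\to\widetilde H^*}\le C|\log\varepsilon|^{-s}$.*

*(ii) If $r>0$ and $\|m_1-m_2\|_{C^r(\overline\Omega\times\overline\Omega)}+\|Q_1-Q_2\|_{C^r(\overline\Omega)}\le M$, then*
$$\|\mathcal L_1-\mathcal L_2\|_{L^2(\Omega)\to L^2(\Omega)}\le C|\log\varepsilon|^{-r}.$$
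*In particular, if also $A_1=A_2$, then $\|q_1-q_2\|_{L^\infty(\Omega)}\le C|\log\varepsilon|^{-r}$.*

Both operator norms are distances between gauge classes.

**Theorem 5 (optimality).** *Fix $\Omega$, the measurement sets, $r>0$, and a sufficiently large $M$. For each estimate in Theorem 4 there is a sequence of pairs satisfying its hypotheses, with $A_1=A_2=0$, real smooth $q_j$ and $\varepsilon\to0$, along which the reverse inequality holds with a constant $c>0$. The exponent $1/s$ in the cost of Runge approximation is also optimal.*

## 2. Two lemmas on the free kernel

For $x\in\Omega_e$ let $k_x=K_0(x,\cdot)|_\Omega$. The map $x\mapsto k_x\in C(\overline\Omega)$ is real-analytic on $\Omega_e$. Put
$$\Phi_{\beta,j}(z)=z^\beta|z|^{-n-2s-2j},$$
so that $k_x(z)=C_{n,s}\Phi_{0,0}(z-x)$.

Generating polynomials from a Riesz kernel by differentiation and the Kelvin transform goes back to Riesz [Ri]; see also [GSU, Section 4] and [IM]. We need a version with bounds.

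**Lemma 6.** *If $|\beta|\le j$, then $\Phi_{\beta,j}=\sum_{|\gamma|\le2j}c_\gamma\,\partial^\gamma\Phi_{0,0}/\gamma!$ with $\sum|c_\gamma|\le n^j$. The Taylor coefficients of $x\mapsto k_x$ at any $x_0\in\Omega_e$ span a dense subspace of $L^2(\Omega)$.*

*Proof.* We use induction on $j$. With $\nu=n+2s+2j$, differentiation gives
$$
\Phi_{0,j+1}=\frac{\Delta\Phi_{0,j}}{\nu(2s+2j+2)},\qquad
\Phi_{\beta+e_i,j+1}=\frac{\beta_i\Phi_{\beta-e_i,j}-\partial_i\Phi_{\beta,j}}{\nu}.
$$
On an expansion of order at most $2j$, the operator $\partial_i$ multiplies $\sum|c_\gamma|$ by at most $2j+1$, and $\Delta$ multiplies it by at most $n(2j+1)(2j+2)$. Since $\nu\ge2j+2$, the first formula increases the bound by a factor at most $n$. The second increases it by a factor at most $(3j+1)/(2j+2)\le n$. This proves the expansion.

Consequently, the span of the Taylor coefficients at $x_0$ contains $|z-x_0|^{-n-2s}$ times every polynomial in $(z-x_0)/|z-x_0|^2$. Density follows from the Stone–Weierstrass theorem. ∎

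Call a function $F$ on a finite measure space **non-flat** if $|F|^{-\delta}$ is integrable for some $\delta>0$. By Cauchy–Schwarz, products of non-flat functions are non-flat. The same inequality, applied to $b^{-\delta}\le|F|^{-\delta}w^\delta$, gives the following rule for $b,w\ge0$.

> **(∗)** If $F$ is non-flat, $|F|\le bw$, and some positive power of $w$ is integrable, then $b$ is non-flat.

**Lemma 7.** *Let $Z=\{x:\operatorname{dist}(x,\Omega)\ge d\}$, $d>0$, carry the measure $\mu$. If $Y\ne0$ is a bounded operator on $L^2(\Omega)$, then $\langle Yk_x,k_y\rangle$ is non-flat on $Z\times Z$. If $0\neq u\in L^2(\Omega)$, then $\langle k_x,u\rangle$ is non-flat on $Z$.*

*Proof.* The function $F(x,y)=\langle Yk_x,k_y\rangle$ is real-analytic on $\Omega_e\times\Omega_e$. By Lemma 6 it vanishes on no open set.

Near infinity use the coordinate $x'=x/|x|^2$, which preserves $\mu$. Then
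$$
k_x(z)=C_{n,s}|x'|^{n+2s}\big(1-2x'\cdot z+|x'|^2|z|^2\big)^{-n/2-s},
$$
and the last factor is analytic at $x'=0$. So near each point of the compact set $(Z\cup\{\infty\})^2$, the function $F$ is a nonzero analytic germ, possibly multiplied by the non-flat factors $|x'|^{n+2s}$ and $|y'|^{n+2s}$.

A nonzero analytic germ is locally non-flat. Indeed, after a linear change of variables, Weierstrass preparation writes it as a unit times a monic polynomial $\prod_{i=1}^l(t-t_i)$ in one variable. If $l\delta<1$, Hölder's inequality bounds $\int_{-1}^1\prod|t-t_i|^{-\delta}dt$ uniformly in the roots.

Compactness finishes the proof of the first assertion. The second is proved in the same way. ∎

## 3. Proof of Theorem 1

Note that $C_c^\infty(U_j)=C_c^\infty(\Omega)+C_c^\infty(W_j)$. Suppose (5) holds. Then $G_1=G_2$, and $\mathcal L_1f=\mathcal L_2f$ in $\Omega$ for $f$ in either $C_c^\infty(W_j)$. By (3), the DN maps agree.

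Conversely, assume that the DN maps agree. Put $m=m_1-m_2$. For a.e. $x\in\Omega_e$ define
$$m_{j,x}=m_j(x,\cdot)|_\Omega,\qquad m_x=m_{1,x}-m_{2,x},\qquad K_{j,x}=k_x+m_{j,x}.$$
The definition of $a$ gives
$$
\|m_{j,x}\|_{L^2(\Omega)}\le C\operatorname{dist}(x,\Omega)^{-n/2-s}a(x). \tag{6}
$$
For $f\in C_c^\infty(\Omega_e)$ we have $\mathcal L_jf|_\Omega=-\int f(x)K_{j,x}\,dx$, as an integral in $L^2(\Omega)$. Testing (3) with $f,g$ of disjoint supports gives
$$
m(x,y)+\langle G_1K_{1,x},K_{1,y}\rangle-\langle G_2K_{2,x},K_{2,y}\rangle=0\quad\text{a.e. on }W_1\times W_2. \tag{7}
$$

Write $|m(x,y)|=a(x)\omega(x,y)$ a.e., with $\omega=0$ where $a(x)=0$. Then $\int\omega^2/(2K_0)\,dy\le1$ for a.e. $x$. Small positive powers of $K_0$ are $\mu\otimes\mu$-integrable. By Hölder's inequality, so are small positive powers of $\omega$. Also $a\in L^1(\mu)$.

**Step 1: the interior.** The functions $k_x$, $x\in E_1\cup E_2$, are bounded in $L^2(\Omega)$. By (6) and (7), a.e. on $E_1\times E_2$,
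$$
\begin{aligned}
|\langle(G_1-G_2)k_x,k_y\rangle|&\le|m(x,y)|+C\big(a(x)+a(y)+a(x)a(y)\big)\\
&\le\big(a(x)+a(y)\big)\big(\omega(x,y)+C+Ca(x)\big).
\end{aligned}
$$
If $G_1\ne G_2$ on $L^2(\Omega)$, then Lemma 7 and (∗) show that $a(x)+a(y)$ is non-flat on $E_1\times E_2$. This contradicts (F).

Since $L^2(\Omega)$ is dense in $\widetilde H^*$, we obtain $G_1=G_2=:G$. Taking inverses proves (5) for $u,v\in\widetilde H$.

**Step 2: the interaction between $\Omega$ and $W_j$.** Equation (7) now reads
$$
m(x,y)+\langle Gm_x,K_{1,y}\rangle+\langle k_x+m_{2,x},Gm_y\rangle=0.
$$
Hence for a.e. $y\in W_2$ there is $C_y<\infty$ with
$$
|\langle k_x,Gm_y\rangle|\le a(x)\big(\omega(x,y)+C_y\big)\quad\text{for a.e. }x\in E_1.
$$
By Fubini's theorem, a positive power of $\omega(\cdot,y)$ is $\mu$-integrable for a.e. $y$. If $Gm_y\neq0$ for such a $y$, then Lemma 7 and (∗) show that $a$ is non-flat on $E_1$. This again contradicts (F), because $(a(x)+a(y))^{-\delta}\le a(x)^{-\delta}$.

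As $G$ is injective on $L^2(\Omega)$, we get $m_y=0$ for a.e. $y\in W_2$. Exchanging $W_1$ and $W_2$ gives $m_x=0$ for a.e. $x\in W_1$. So $\mathcal L_1f=\mathcal L_2f$ in $\Omega$ for $f$ in either $C_c^\infty(W_j)$.

**Step 3: conclusion.** For $f\in C_c^\infty(W_1)$ and $g\in C_c^\infty(W_2)$, the last term in (3) is now the same for both operators. Hence $\langle\mathcal L_1f,g\rangle=\langle\mathcal L_2f,g\rangle$, and (5) follows.

Testing (5) with functions of disjoint supports gives $m=0$ a.e. on $U_1\times U_2$. In cases (a) and (b), therefore, $m=0$ a.e. on $\mathbb R^{2n}$. Then (5) gives $Q_1=Q_2$ on $U_1\cap U_2$, and so a.e. on $\mathbb R^n$ in both cases. ∎

## 4. Proof of Theorem 2

We construct an operator whose solutions are all orthogonal to one function $g$, and then perturb it by a multiple of $g\otimes g$.

Fix a ball $B\Subset\Omega$. Choose a real $\phi\in C_c^\infty(B)$, $\phi\ne0$, such that:

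- all moments of $\phi$ of order less than $2\ell$ vanish;
- all derivatives of $\psi=(-\Delta)^s\phi$ of order less than $2\ell$ vanish on $S$.

This is possible because these are finitely many linear conditions. Taylor expansion of $K_0(x,\cdot)$ gives $\psi(x)=O(|x|^{-n-2s-2\ell})$ at infinity. So, with $\langle x\rangle=(1+|x|^2)^{1/2}$ and $C$ large,
$$
|\psi(x)|\le\rho(x):=C\langle x\rangle^{-n-2s-2\ell}\prod_{x_0\in S}\Big(\frac{|x-x_0|}{\langle x\rangle}\Big)^{2\ell}\quad\text{on }\mathbb R^n.
$$
Put $w_+=\rho+\psi$ and $w_-=\rho$. Both are nonnegative.

Since $\int\phi=0$, the function $\phi$ takes both signs. Thus there are nonnegative $b_\pm\in C_c^\infty(B)$ with $\int b_\pm\phi=\pm1$. Take a nonnegative $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $B$, and set
$$
m_1=\chi\otimes\chi+\sum_\pm\big(w_\pm\otimes b_\pm+b_\pm\otimes w_\pm\big),\qquad A_1=\frac{m_1}{K_0}\,\alpha,\qquad q_1=0.
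$$

The potential $A_1$ is antisymmetric and parallel to $x-y$, and $2\alpha\cdot A_1=m_1\ge0$. So (p2) and (p3) hold. Since $|A_1|=c|x-y|^{n/2+s}m_1$,
$$
a_1(x)=\|A_1(x,\cdot)\|_{L^2}\le C\big(\chi(x)+\langle x\rangle^{n/2+s}\rho(x)\big).
$$
This gives (p1), $A_1\in L^2$, and the required orders of vanishing. As $m_1\ge0$ and $Q_1=a_1^2\ge0$, the operator $\mathcal L_1$ is coercive on $\widetilde H$.

Let $g=\mathcal L_1\phi$. It is real and bounded, and it is nonzero by coercivity. For $x\notin B$,
$$
g(x)=\psi(x)-\int m_1(x,y)\phi(y)\,dy=\psi(x)-w_+(x)+w_-(x)=0.
$$
For small $t>0$ define
$$
m_2=m_1+t\,g\otimes g,\qquad A_2=\frac{m_2}{K_0}\,\alpha,\qquad Q_2=Q_1-t\Big(\int g\Big)g,\qquad q_2=Q_2-a_2^2.
$$
We have $m_2\ge0$, because $m_1\ge1$ on $B\times B$. Also $A_2=A_1$ outside $B\times B$, and $q_2$ is bounded and vanishes outside $B$. Hence $(A_2,q_2)$ satisfies (p1)–(p4), and assertions 1 and 2 hold.

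By (1),
$$\mathcal L_2u=\mathcal L_1u-t\langle g,u\rangle g.$$
So $\mathcal L_2\ne\mathcal L_1$, and $\mathcal L_2$ is coercive on $\widetilde H$ for small $t$.

If $u\in H^s$ solves $\mathcal L_1u=0$ in $\Omega$, then $\langle g,u\rangle=\langle\mathcal L_1u,\phi\rangle=0$. Therefore $\mathcal L_2u=\mathcal L_1u$ on all of $\mathbb R^n$. The two exterior problems thus have the same solutions and the same DN map. ∎

## 5. Proof of Theorem 3

We first approximate band-limited functions with an exponentially small error.

**Lemma 8.** *Let $N\ge1$, $\|F\|_{-s}\le1$ and $\operatorname{supp}\widehat F\subset\{|\xi|\le N\}$. There is $f\in C_c^\infty(W)$ with*
$$
\|(-\Delta)^sf+F\|_{L^\infty(\Omega)}\le Ce^{-N},\qquad\|f\|_s\le e^{CN},
$$
*where $C$ depends only on $n,s,\Omega,W$.*

*Proof.* Translate so that $0\in W$. Then $\rho\le|z|\le R$ on $\Omega$, for some $0<\rho<R$. Let $k^{(\gamma)}=\partial_x^\gamma k_x|_{x=0}/\gamma!$.

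**Step 1: approximation by the $k^{(\gamma)}$.** The function $F$ is entire, with $|F(\zeta)|\le CN^{n/2+s}e^{N|\zeta|}$. For $w\in\mathbb C^n$ and $\operatorname{Re}t>0$ put $\Psi(w,t)=t^{-n/2-s}F(w/t)$. Then
$$F(z)=|z|^{-n-2s}\,\Psi\big(z/|z|^2,\,|z|^{-2}\big).$$
Let $t_0=\rho^{-2}$. For $z\in\Omega$, the argument of $\Psi$ lies in the polydisc
$$|w_i|\le1/\rho,\qquad|t-t_0|\le t_0-R^{-2}.$$
Choose $\vartheta\in(0,1)$ with $(t_0-R^{-2})/\vartheta<t_0$. On the concentric polydisc whose radii are larger by the factor $1/\vartheta$, the function $\Psi$ is holomorphic and bounded by $e^{CN}$.

Let $\Psi_J$ be the Taylor polynomial of $\Psi$ of total degree $J$ at $(0,t_0)$. By Cauchy's estimates, on the smaller polydisc
$$
|\Psi-\Psi_J|\le e^{CN}\sum_{l>J}(l+1)^n\vartheta^l\le e^{-N},
$$
provided $J=\lceil C_1N\rceil$ with $C_1$ large. By the same estimates, the coefficients of $\Psi_J$ in the monomials $w^\beta t^l$ have absolute sum at most $e^{CN}$.

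Under our substitution, $|z|^{-n-2s}w^\beta t^l=\Phi_{\beta,|\beta|+l}(z)$. Lemma 6 therefore gives numbers $c_\gamma$ with
$$
\Big\|F-\sum_{|\gamma|\le2J}c_\gamma k^{(\gamma)}\Big\|_{L^\infty(\Omega)}\le Ce^{-N},\qquad\sum|c_\gamma|\le e^{C_2N}. \tag{8}
$$

**Step 2: a moment problem.** We claim that there is $C_0=C_0(n)$ with the following property. For every integer $I\ge1$ and all numbers $(d_\gamma)_{|\gamma|\le I}$, some $\varphi\in C_c^\infty((-2,2)^n)$ satisfies
$$
\int\varphi\,x^\gamma dx=d_\gamma\quad(|\gamma|\le I),\qquad\|\varphi\|_{C^1}\le C_0^I\sum|d_\gamma|.
$$

Fix a nonnegative $\kappa\in C_c^\infty((-2,2)^n)$ equal to $1$ on $[-1,1]^n$. The coefficients of the Legendre polynomials grow at most exponentially with the degree. Expanding in their products, we see that a polynomial $\pi$ of degree at most $I$ has a coefficient vector of norm at most $C^I\|\pi\|_{L^2([-1,1]^n)}$.

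Hence the Gram matrix $\big(\int\kappa x^{\beta+\gamma}dx\big)_{|\beta|,|\gamma|\le I}$ has an inverse of norm at most $C^{2I}$. Solving the moment equations with $\varphi=\kappa\pi$ proves the claim.

**Step 3: the choice of $f$.** By analyticity, for small $h$ and $x\in[-2h,2h]^n$,
$$
\Big\|k_x-\sum_{|\gamma|\le I}x^\gamma k^{(\gamma)}\Big\|_{L^\infty(\Omega)}\le C(C_3h)^I,
$$
with constants independent of $h$ and $I$. Fix $h\le1$ so small that this holds, that $[-2h,2h]^n\subset W$, and that $C_0C_3h\le1/2$.

Let $I\ge2J$, and put $c_\gamma=0$ for $|\gamma|>2J$. Apply Step 2 with $d_\gamma=h^{-|\gamma|}c_\gamma$, and set $f(x)=h^{-n}\varphi(x/h)$. Then $\int fx^\gamma dx=c_\gamma$ for $|\gamma|\le I$. Since $(-\Delta)^sf=-\int f(x)k_x\,dx$ on $\Omega$,
$$
\Big\|(-\Delta)^sf+\sum c_\gamma k^{(\gamma)}\Big\|_{L^\infty(\Omega)}\le C(C_3h)^I\|f\|_{L^1}\le C2^{-I}h^{-2J}e^{C_2N}.
$$
Take $I=\lceil C_4N\rceil$ with $C_4$ large. Then the right side is at most $Ce^{-N}$, and $\|f\|_s\le e^{CN}$. Together with (8), this proves the lemma. ∎

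*Proof of Theorem 3.* For $L$ below any fixed bound we may take $f=0$. So assume that $L$ is large.

**Smoothing.** Since $\Omega$ is Lipschitz, there are finitely many open sets $O_i$ covering $\overline\Omega$, and balls $B_i$, such that $(O_i\cap\overline\Omega)+hB_i\subset\Omega$ for all small $h>0$. Choose $\chi_i\in C_c^\infty(O_i)$ with $\sum\chi_i=1$ near $\overline\Omega$, and $\rho_i\in C_c^\infty(B_i)$ with $\int\rho_i=1$. For $v\in\widetilde H$ put
$$R_Lv=\sum_iL^n\rho_i(L\,\cdot)*(\chi_iv)\in C_c^\infty(\Omega).$$
We have $|1-\widehat\rho_i(\xi)|\le C|\xi|^s$ and $|\widehat\rho_i(\xi)|\le C/(1+|\xi|)$. Plancherel's theorem gives
$$
\|v-R_Lv\|_0\le CL^{-s}\|v\|_s,\quad\|R_Lv\|_s\le C\|v\|_s,\quad\|R_Lv\|_{s+1}\le CL\|v\|_s. \tag{9}
$$

**One approximation step.** Let $S_N$ be the Fourier projection onto $\{|\xi|\le N\}$. Apply Lemma 8, after normalization, to $F=S_N\mathcal LR_Lv$, and let $f$ be the resulting function.

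Since $\mathcal L\in\mathcal K(M)$, we have $Vf=0$, so $Pf=-G(-\Delta)^sf$. Also $R_Lv=G\mathcal LR_Lv$. Therefore
$$
R_Lv-Pf=G\Big[(1-S_N)(-\Delta)^sR_Lv+(1-S_N)VR_Lv+\big(F+(-\Delta)^sf\big)\Big].
$$
By (2), $V:H^s\to L^2$ is bounded. Recall also that $G$ sees only restrictions to $\Omega$. Using (9) and Lemma 8, we get
$$
\|R_Lv-Pf\|_s\le C\big(L/N+N^{-s}+e^{-N}\big)\|v\|_s.
$$
Take $N$ to be a large fixed multiple of $L$. We conclude that for every $v\in\widetilde H$ there is $f\in C_c^\infty(W)$ with
$$
\|R_Lv-Pf\|_s\le\tfrac12\|v\|_s,\qquad\|f\|_s\le e^{CL}\|v\|_s. \tag{10}
$$

**Iteration.** Put $v_0=u$. Given $v_l$, choose $f_l$ by (10), and put $v_{l+1}=R_Lv_l-Pf_l\in\widetilde H$. Then $\|v_l\|_s\le2^{-l}\|u\|_s$. For $f=\sum_{l<l_0}f_l$ we have
$$
u-Pf=\sum_{l<l_0}(v_l-R_Lv_l)+v_{l_0}.
$$
Choose $l_0$ with $2^{-l_0}\le L^{-s}$. The three estimates follow from (9) and (10) by summing geometric series. ∎

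## 6. Proof of Theorem 4

Put $D=\mathcal L_1-\mathcal L_2$. This operator is symmetric and annihilates $C_c^\infty(\Omega_e)$. By (4), for $u,v\in\widetilde H$, $f\in C_c^\infty(W_1)$ and $g\in C_c^\infty(W_2)$,
$$
|\langle Du,v\rangle|\le\|Dv\|_0\|u-P_1f\|_0+\|DP_1f\|_0\|v-P_2g\|_0+\varepsilon\|f\|_s\|g\|_s. \tag{11}
$$
We may assume that $\varepsilon$ is small, since otherwise the a priori bounds give the result.

**Part (i).** By (2), $D:H^s\to L^2$ is bounded. Choosing $f,g$ by Theorem 3, we get
$$\|D\|_{\widetilde H\to\widetilde H^*}\le CL^{-s}+e^{CL}\varepsilon.$$
Take $L=|\log\varepsilon|/(2C)$.

**Part (ii).** On $L^2(\Omega)$ write $D=b-T$. Here $T$ is the integral operator with kernel $m=m_1-m_2$, and
$$b=Q_1-Q_2+\int_\Omega m(\cdot,y)\,dy$$
is bounded in $C^r(\overline\Omega)$. In this part, $\|\cdot\|$ denotes the operator norm on $L^2(\Omega)$. Define
$$
\eta=\|b\|_\infty+\|T\|,\qquad[u]_L=\|u\|_0+L^{-s}\|u\|_s,
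$$
$$
\eta_L=\sup\big\{|\langle Du,v\rangle|:\ u,v\in\widetilde H,\ [u]_L\le1,\ [v]_L\le1\big\}.
$$
Note that $\|D\|\le\eta<\infty$. Apply Theorem 3 with parameter $\lambda L$, where $\lambda\ge1$. Then (11) gives
$$
\eta_L\le C\lambda^{-s}\eta+e^{C\lambda L}\varepsilon, \tag{12}
$$
with $C$ independent of $\lambda$ and $L$. We will show that, for large $L$,
$$
\eta\le C\big(\eta_L+L^{-r}\big). \tag{13}
$$
Given (13), fix $\lambda$ so large that the first term of (12) can be absorbed. This yields $\eta\le CL^{-r}+Ce^{CL}\varepsilon$. The choice $L=|\log\varepsilon|/(2C)$ then proves (ii).

To prove (13), take a maximal disjoint family of balls $B_i=B(x_i,1/L)\subset\Omega$. By the interior cone condition, $\Omega$ has a measurable partition into sets $\Omega_i$ with
$$B_i\subset\Omega_i\subset B(x_i,C_*/L),$$
where $C_*$ is independent of $L$. Let $\mathcal P_r$ be the space of polynomials of degree at most $r$.

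*The estimate for $b$.* Fix a real $\varphi\in C_c^\infty(B(0,1))$ that has unit $L^2$ norm and is orthogonal to $\mathcal P_r$. Put $u=L^{n/2}\varphi(L(x-x_i))$. Then $[u]_L\le C$. Taylor expansion of $m(x,\cdot)$ gives $\|Tu\|_0\le CL^{-r}$.

Let $\pi\in\mathcal P_r$ be the Taylor polynomial of $b$ at $x_i$, so that $|b-\pi|\le CL^{-r}$ on $\Omega_i$. Put $\tau=\sup_{B(x_i,C_*/L)}|\pi|$ and $v=\overline\pi u$. By scaling and the equivalence of norms on $\mathcal P_r$, we have $[v]_L\le C\tau$ and $\langle\pi u,v\rangle\ge c\tau^2$. Hence
$$
c\tau^2\le|\langle Du,v\rangle|+CL^{-r}\tau\le C(\eta_L+L^{-r})\tau.
$$
This holds for every $i$, so $\|b\|_\infty\le C(\eta_L+L^{-r})$.

*The estimate for $T$.* Fix a nonzero, nonnegative $\kappa\in C_c^\infty(B(0,1))$. Let $(\pi_l)$ be a real orthonormal basis of $\mathcal P_r$ in $L^2(\kappa\,dx)$. Put $\kappa_i=\kappa(L(x-x_i))$ and $\pi_{il}=L^{n/2}\pi_l(L(x-x_i))$. Define an operator and its transpose by
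$$
\Pi u=\sum_{i,l}\langle u,\kappa_i\pi_{il}\rangle\,1_{\Omega_i}\pi_{il},\qquad
\Pi^tu=\sum_{i,l}\langle u,1_{\Omega_i}\pi_{il}\rangle\,\kappa_i\pi_{il}.
$$
Then $\Pi^tu\in C_c^\infty(\Omega)$. Scaling and the disjointness of the cells give $\|\Pi\|\le C$ and $\|\Pi^tu\|_1\le CL\|u\|_0$. By interpolation, $[\Pi^tu]_L\le C\|u\|_0$. Thus $\|\Pi D\Pi^t\|\le C\eta_L$.

The operator $\Pi$ reproduces $\mathcal P_r$ on each cell, so $\|w-\Pi w\|_\infty\le CL^{-r}\|w\|_{C^r}$. Since $T:L^2(\Omega)\to C^r(\overline\Omega)$ is bounded, $\|(1-\Pi)T\|\le CL^{-r}$. Transposing gives $\|T(1-\Pi^t)\|\le CL^{-r}$. Therefore
$$
\|T\|\le\|\Pi T\Pi^t\|+CL^{-r}\le C\big(\eta_L+\|b\|_\infty+L^{-r}\big).
$$
This proves (13), and with it the theorem. ∎

## 7. Proof of Theorem 5

Mandache [M] used complex potentials with angular factor $e^{iN\theta}$ in the classical Calderón problem. We use a real pair $\pm q$ and a parity argument.

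After a translation, take balls $B'\Subset B\subset\Omega$ centred at $0$. Let $\theta$ be the polar angle in the $(x_1,x_2)$-plane, and let $O_t$ be rotation by $t$ in that plane. Fix a real nonzero $\chi\in C_c^\infty(B')$ that is invariant under all $O_t$ and vanishes near $\{x_1=x_2=0\}$. For integers $N\ge1$ put
$$q=\tau\chi\cos N\theta,\qquad0<\tau\le\tau_0.$$
For small $\tau_0$, the operators $(-\Delta)^s\pm q$ are uniformly coercive on $\widetilde H$. We claim that their DN maps satisfy
$$
|(\Lambda_+-\Lambda_-)[f,g]|\le Ce^{-cN}\|f\|_s\|g\|_s\qquad\text{for all }f,g\in H^s. \tag{14}
$$

**Angular modes.** Decompose $L^2(B')$ orthogonally into the spaces
$$X_l=\{u:\ u\circ O_t=e^{ilt}u\text{ for all }t\},\qquad l\in\mathbb Z.$$
Write $h^{(l)}$ for the component of $h|_{B'}$ in $X_l$.

We use the classical fact that any $h\in H^s(\mathbb R^n)$ with $(-\Delta)^sh=0$ in $B$ is real-analytic in $B$. It follows from Riesz's Poisson formula [Ri]; for weak solutions see [CCLP]. For such $h$, the map $t\mapsto h\circ O_t\in L^2(B')$ is analytic and periodic, so $h^{(l)}$ decays exponentially in $|l|$.

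These functions $h$ form a closed subspace of $H^s$. It is covered by the closed, convex, symmetric sets
$$\big\{h:\ \|h^{(l)}\|_{L^2(B')}\le je^{-|l|/j}\text{ for all }l\big\},\qquad j=1,2,\dots$$
By Baire's theorem, one of these sets contains a ball about $0$ in that subspace. Thus, uniformly in $h$,
$$
\|h^{(l)}\|_{L^2(B')}\le Ce^{-c|l|}\|h\|_s. \tag{15}
$$

**Proof of (14).** Let $u_+$ be the solution for the potential $q$ with exterior value $f$. Let $u_-$ be the solution for $-q$ with exterior value $g$. Let $G_B$ be the Green operator of $(-\Delta)^s$ in $B$. The functions
$$h_\pm=u_\pm\pm G_B(qu_\pm)$$
satisfy $(-\Delta)^sh_\pm=0$ in $B$, with $\|h_+\|_s\le C\|f\|_s$ and $\|h_-\|_s\le C\|g\|_s$.

The operator $\Gamma=1_{B'}G_B1_{B'}$ on $L^2(B')$ is symmetric and preserves each $X_l$. For small $\tau_0$ we have $\|\Gamma q\|\le1/2$, and then $u_\pm=(1\pm\Gamma q)^{-1}h_\pm$ on $B'$. By (4),
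$$
(\Lambda_+-\Lambda_-)[f,g]=2\langle qu_+,u_-\rangle=\langle Yh_+,h_-\rangle,
$$
where
$$
Y=2(1-q\Gamma)^{-1}q(1+\Gamma q)^{-1}=2\sum_{j\ge0}q(\Gamma q)^{2j}.
$$
Each term contains an odd number of factors $q$, and each factor shifts the angular mode by $\pm N$. So $Y$ shifts modes by odd multiples of $N$.

The pairing of $X_l$ with $X_{l'}$ vanishes unless $l+l'=0$. Hence $\langle Yu,v\rangle=0$ whenever $u$ and $v$ contain only modes with $|l|<N/2$. Since $\|Y\|\le C$, estimating the remaining modes by (15) proves (14).

**Consequences.** For these pairs, $\varepsilon>0$ by Theorem 1. By (14), $|\log\varepsilon|\ge cN$ for large $N$.

For Theorem 4(ii), take $\tau=\tau_0N^{-r}$. Then $\|q\|_{C^r}\le C$, while
$$\|2q\|_\infty=cN^{-r}\ge c'|\log\varepsilon|^{-r}.$$

For Theorem 4(i), take $\tau=\tau_0$ and $u=\chi\cos N\theta$. Then $\|u\|_s\le CN^s$ and $\|u\|_0^2=\frac12\|\chi\|_0^2$. Fix $v\in C_c^\infty(\Omega)$ equal to $1$ on $\operatorname{supp}\chi$. Then $\langle2qu,v\rangle=\tau_0\|\chi\|_0^2$, so
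$$\|2q\|_{\widetilde H\to\widetilde H^*}\ge cN^{-s}\ge c'|\log\varepsilon|^{-s}.$$

Finally, take $\mathcal L=(-\Delta)^s$ and the same $u$. Suppose $\|u_f-u\|_{L^2(\Omega)}\le\frac12\|u\|_0$. Projecting onto $X_N\oplus X_{-N}$ and applying (15) to $u_f$ gives $\|f\|_s\ge ce^{cN}$. After normalizing $u$ in $H^s$, accuracy $\delta=cN^{-s}$ therefore requires cost at least $\exp(c'\delta^{-1/s})$ for large $N$. ∎
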